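\documentclass[aip,jmp,reprint,eqsecnum,onecolumn]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\setcitestyle{numbers,square}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cS}{\mathcal S}
\newcommand{\PW}{\mathrm{PW}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Definition]{Remark}

\begin{document}
\title{Weyl quantisation for compact Lie groups: A short proof of the asymptotic completeness of Paley-Wiener-Schwartz symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give an elementary proof of the theorem of Stottmeister and Thiemann that every asymptotic series of Paley-Wiener-Schwartz symbols on a compact Lie group has a resummation. These symbols are entire in the momentum variable, with exponential growth prescribed by a compact convex set $K$, so that they cannot be cut off in the usual way. Instead, we subtract from each term $\sigma(\theta)$ the smoothing symbol $\chi(t\theta)\sigma((1-t)\theta)$, where $\chi$ is the Fourier transform of a test function supported in $K$. The growth rates of the two factors add up to the admissible one, and the required estimate follows from the Leibniz rule. The proof covers every $K$, all types $0\leq\delta\leq\rho\leq1$ and smooth dependence on a second group variable.
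\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}
In order to make space adiabatic perturbation theory \cite{PST} available for models of loop quantum gravity, Stottmeister and Thiemann \cite{ST} developed a Weyl calculus on $T^{*}G$ for a compact Lie group $G$. Its local version transports convolution kernels from the Lie algebra $\fg$ to $G$ by the exponential map. The kernels are therefore confined to a compact convex set $K\subset\fg$, and their Fourier transforms, the Paley-Wiener-Schwartz symbols, are entire in the momenta. Perturbation theory produces formal series of such symbols. The main theorem on this calculus (\cite{ST}, Theorem III.27) asserts that each of these series is the asymptotic expansion of a symbol which belongs to the same set $K$. Our purpose is to give a short and self-contained proof of this theorem.

Analyticity rules out the excision functions of the classical summation argument (cf.\ \cite{Hoermander}, Proposition 18.1.3). The same obstacle occurs for Volterra symbols, which are holomorphic in a half-plane, and there it was overcome by Piriou \cite{Piriou} and Krainer \cite{Krainer} by cutting off kernels. The argument in \cite{ST}, the only one we know for Paley-Wiener-Schwartz symbols, follows Krainer. It consists of the continuity and asymptotic expansion of a kernel cut-off operator, obtained from oscillatory integrals, two decay estimates for shrinking cut-offs of translated kernels, and a diagonal construction (\cite{ST}, III.23--III.30). For Volterra symbols, simpler proofs are due to Ponge and to Mikayelyan and Ponge \cite{Ponge}. One of them repairs the kernel of the classical sum by Borel's lemma along a hyperplane. The others use multipliers holomorphic in a half-plane, or translations into that half-plane, and correct the resulting lower order errors recursively. All of them rely on the half-space geometry.

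We return to the classical argument, and change only the operator that produces the smoothing corrections. In terms of kernels, it contracts the support to $(1-t)K$ and then convolves with a mollifier supported in $tK$. Neither ingredient is new. Ruzhansky and Wirth sum global symbols on compact Lie groups by means of an approximate identity (\cite{RW}, Lemma 7.3), in a setting without a support condition. Contraction followed by mollification is the standard way of proving density of test functions on convex domains, and of rapidly decreasing functions among the entire functions of a given exponential type (cf., e.g., \cite{MPS}, Section 7). Our contribution is the observation that this device converges in the symbol seminorms, and thereby replaces all of the kernel cut-off theory.

The article is organised as follows. In subsection \ref{subsec:symbols}, we recall the symbol spaces. Subsection \ref{subsec:proof} contains the theorem, its proof, and a remark on a step of the original argument that fails as written. No result of \cite{ST} is used. We close with a few comments in section \ref{sec:con}.

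\section{On the resummation of Paley-Wiener-Schwartz symbols}
\label{sec:resum}
We begin with an informal motivation. On $\R^{n}$, a formal series $\sum_{k}\sigma_{k}$ is summed by forming
\begin{align}
\label{eq:classical}
\sum_{k=1}^{\infty}\big(\sigma_{k}(\theta)-\chi(t_{k}\theta)\sigma_{k}(\theta)\big),
\end{align}
where $\chi$ is a cut-off function and $t_{k}\to0$ fast enough. What matters about $\chi$ is only that it is a Schwartz function with $\chi(0)=1$, so it may as well be entire. In that case, however, it grows in the imaginary directions, and $\chi(t\theta)\sigma_{k}(\theta)$ can exceed the admissible exponential rate by an amount proportional to $t$. We recover this amount by evaluating $\sigma_{k}$ at $(1-t)\theta$.

\subsection{Symbol spaces and asymptotic series}
\label{subsec:symbols}
Let $G$ be a compact Lie group of dimension $n$. We fix a basis $\tau_{1},\dots,\tau_{n}$ of $\fg$, denote the associated right invariant vector fields by $R_{1},\dots,R_{n}$, and put $R^{\alpha}=R_{1}^{\alpha_{1}}\cdots R_{n}^{\alpha_{n}}$. By the commutation relations, any product of $l$ of these fields is a linear combination of the $R^{\alpha}$ with $|\alpha|\leq l$. On $\fg^{*}_{\C}$ we use the coordinates $\theta_{j}=\theta(\tau_{j})$, a hermitean norm, and $\langle\theta\rangle=(1+|\theta|^{2})^{1/2}$.

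Throughout, $0\leq\delta\leq\rho\leq1$, and $K\subset\fg$ is a non-empty compact convex set with supporting function $H_{K}(\eta)=\max_{X\in K}\eta(X)$. The weight
\begin{align}
\label{eq:weight}
w(\theta):=e^{H_{K}(\Im\theta)}=\max_{X\in K}\big|e^{-i\theta(X)}\big|
\end{align}
is positive and continuous, and it satisfies $w(t\theta)=w(\theta)^{t}$ for $t\geq0$.

\begin{Definition}[cf.\ \cite{ST}, Definition III.18]
\label{def:symbols}
For $m\in\R$, the space $S^{K,m}_{\PW,\rho,\delta}$ of \textup{Paley-Wiener-Schwartz symbols} consists of the smooth functions $\sigma:\fg^{*}_{\C}\times G\to\C$ which are holomorphic in the first variable and obey
\begin{align}
|(R^{\alpha}\partial_{\theta}^{\beta}\sigma)(\theta,g)|\leq C_{\alpha\beta}\,\langle\theta\rangle^{m-\rho|\beta|+\delta|\alpha|}\,w(\theta)
\end{align}
for all $\alpha,\beta\in\N_{0}^{n}$. Its topology is given by the best constants $C_{\alpha\beta}$.
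\end{Definition}

The theorem concerns symbols that depend smoothly on a parameter $h\in G$. We abbreviate
\begin{align}
\cS^{m}:=C^{\infty}\big(G,S^{K,m}_{\PW,\rho,\delta}\big),\qquad\cS^{-\infty}:=\bigcap_{m\in\R}\cS^{m}.
\end{align}
Explicitly, $\cS^{m}$ is the space of smooth functions $\sigma(\theta,g,h)$, holomorphic in $\theta$, for which all the norms
\begin{align}
\label{eq:norms}
\|\sigma\|_{m,l}:=\max_{|\alpha|+|\beta|+|\gamma|\leq l}\ \sup_{\theta,g,h}\ \frac{|(R_{h}^{\gamma}R_{g}^{\alpha}\partial_{\theta}^{\beta}\sigma)(\theta,g,h)|}{\langle\theta\rangle^{m-\rho|\beta|+\delta|\alpha|}\,w(\theta)},\qquad l\in\N_{0},
\end{align}
are finite. Indeed, a smooth family of symbols is such a function, because $G$ is compact and convergence of symbols implies locally uniform convergence of all their derivatives. Conversely, if the norms are finite, Taylor's formula in $h$ shows that every $h$-derivative of $\sigma$ is continuous and differentiable in $h$ with respect to each seminorm of $S^{K,m}_{\PW,\rho,\delta}$.

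The norms \eqref{eq:norms} decrease with $m$ and increase with $l$. Moreover, for $f_{k}\in\cS^{m}$,
\begin{align}
\label{eq:series}
\sum_{k}\|f_{k}\|_{m,l}<\infty\ \ \text{for all}\ l\qquad\Longrightarrow\qquad\sum_{k}f_{k}\in\cS^{m}.
\end{align}
This is because the series converges locally uniformly with all derivatives, so that its sum is smooth and holomorphic in $\theta$, and the triangle inequality bounds its norms.

\begin{Definition}
\label{def:asymptotic}
Let $\sigma_{k}\in\cS^{m_{k}}$ with $m_{k}\to-\infty$. We write $\sigma\sim\sum_{k=1}^{\infty}\sigma_{k}$, and call $\sigma$ a \textup{resummation} of the series, if for each $M\in\R$ we have $\sigma-\sum_{k=1}^{N}\sigma_{k}\in\cS^{M}$ for all sufficiently large $N$.
\end{Definition}

\subsection{Dilations \& asymptotic completeness}
\label{subsec:proof}
With this notation, the result reads as follows.

\begin{Theorem}[Asymptotic completeness, cp.\ \cite{ST}, Theorem III.27]
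\label{thm:main}
Let $\{m_{k}\}_{k=1}^{\infty}\subset\R$ tend to $-\infty$, put $m:=\max_{k}m_{k}$, and let $\sigma_{k}\in C^{\infty}(G,S^{K,m_{k}}_{\PW,\rho,\delta})$. Then there is $\sigma\in C^{\infty}(G,S^{K,m}_{\PW,\rho,\delta})$, unique modulo $\cS^{-\infty}$, with $\sigma\sim\sum_{k=1}^{\infty}\sigma_{k}$. More precisely, for every $N\in\N_{0}$,
\begin{align}
\label{eq:remainder}
\sigma-\sum_{k=1}^{N}\sigma_{k}\in\cS^{\mu_{N}},\qquad\mu_{N}:=\max_{k>N}m_{k}.
\end{align}
\end{Theorem}

We prepare the proof by two lemmata, one for sets $K$ with interior points and one for those without. In the first case, we choose $\varphi\in C_{c}^{\infty}(\fg)$ with $\supp\varphi\subset K$ and $\int_{\fg}\varphi(X)\,dX=1$, and define for $0\leq t\leq\frac{1}{2}$
\begin{align}
\label{eq:T}
(T_{t}\sigma)(\theta,g,h):=\chi(t\theta)\,\sigma\big((1-t)\theta,g,h\big),\qquad\chi(\theta):=\int_{\fg}e^{-i\theta(X)}\varphi(X)\,dX.
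\end{align}
The function $\chi$ is entire, and $\chi(0)=1$ gives $T_{0}\sigma=\sigma$. We do not assume that $0\in K$.

\begin{Lemma}
\label{lem:approx}
Suppose that $K$ has an interior point, and let $\sigma\in\cS^{m}$, $m\in\R$. Then $T_{t}\sigma\in\cS^{-\infty}$ for $0<t\leq\frac{1}{2}$, and
\begin{align}
\label{eq:approx}
\lim_{t\to0}\|\sigma-T_{t}\sigma\|_{m+1,l}=0\qquad\text{for every}\ l\in\N_{0}.
\end{align}
\end{Lemma}
\begin{proof}
All constants below are independent of $t,\theta,g,h$. Integration by parts gives
\begin{align}
\theta^{\kappa}(\partial^{\nu}\chi)(\theta)=\int_{K}e^{-i\theta(X)}(-i\partial_{X})^{\kappa}\big((-iX)^{\nu}\varphi(X)\big)\,dX,
\end{align}
which is bounded by $C_{\kappa\nu}w(\theta)$ in view of \eqref{eq:weight}. Hence $|(\partial^{\nu}\chi)(\theta)|\leq C_{\nu L}\langle\theta\rangle^{-L-|\nu|}w(\theta)$ for all $L\in\N_{0}$. We have
\begin{align}
\label{eq:brackets}
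t\langle\theta\rangle\leq\langle t\theta\rangle,\qquad\tfrac{1}{2}\langle\theta\rangle\leq\langle(1-t)\theta\rangle\leq\langle\theta\rangle,
\end{align}
and the first inequality implies $t^{|\nu|}\langle t\theta\rangle^{-|\nu|}\leq\langle\theta\rangle^{-\rho|\nu|}$, as $\rho\leq1$. By the chain rule, the two factors of $T_{t}\sigma$ therefore satisfy, for $\nu\leq\beta$,
\begin{align}
\big|\partial_{\theta}^{\nu}[\chi(t\theta)]\big|&\leq C_{\nu L}\,\langle t\theta\rangle^{-L}\,\langle\theta\rangle^{-\rho|\nu|}\,w(\theta)^{t},\\ \nonumber
\big|R_{h}^{\gamma}R_{g}^{\alpha}\partial_{\theta}^{\beta-\nu}[\sigma((1-t)\theta,g,h)]\big|&\leq C_{\alpha\beta\gamma}\,\langle\theta\rangle^{m-\rho|\beta-\nu|+\delta|\alpha|}\,w(\theta)^{1-t}.
\end{align}
The Leibniz rule combines these into
\begin{align}
\label{eq:key}
\big|(R_{h}^{\gamma}R_{g}^{\alpha}\partial_{\theta}^{\beta}T_{t}\sigma)(\theta,g,h)\big|\leq C_{\alpha\beta\gamma L}\,\langle t\theta\rangle^{-L}\,\langle\theta\rangle^{m-\rho|\beta|+\delta|\alpha|}\,w(\theta).
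\end{align}
For fixed $t>0$ we have $\langle t\theta\rangle^{-L}\leq t^{-L}\langle\theta\rangle^{-L}$. Since $T_{t}\sigma$ is smooth and holomorphic in $\theta$, it lies in $\cS^{m-L}$ for every $L$, which is the first assertion.

For the second, consider the quotients in \eqref{eq:norms} whose supremum is $\|\sigma-T_{t}\sigma\|_{m+1,l}$. By $\sigma\in\cS^{m}$ and \eqref{eq:key} with $L=0$, they are at most $C_{l}\langle\theta\rangle^{-1}$. On each compact set $\{|\theta|\leq\Lambda\}\times G\times G$ they tend to $0$ uniformly as $t\to0$, because $T_{t}\sigma$ is jointly smooth in $(t,\theta,g,h)$ and $T_{0}\sigma=\sigma$. Thus $\limsup_{t\to0}\|\sigma-T_{t}\sigma\|_{m+1,l}\leq C_{l}/\Lambda$ for every $\Lambda>0$.
\end{proof}

\begin{Lemma}
\label{lem:flat}
If $K$ has no interior point, then $\cS^{m}=\{0\}$ for $m<0$.
\end{Lemma}
\begin{proof}
Being convex, $K$ lies in a hyperplane $\{X\,|\,\xi(X)=c\}$, where $0\neq\xi\in\fg^{*}$ and $c\in\R$. By \eqref{eq:weight}, $w(\theta+z\xi)=|e^{-icz}|\,w(\theta)$ for $z\in\C$. Given $\sigma\in\cS^{m}$, the entire function $z\mapsto e^{icz}\sigma(\theta+z\xi,g,h)$ is therefore bounded by $\|\sigma\|_{m,0}\langle\theta+z\xi\rangle^{m}w(\theta)$, which tends to $0$ as $|z|\to\infty$. By Liouville's theorem it vanishes, in particular at $z=0$.
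\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $K$ has no interior point, only finitely many $\sigma_{k}$ are non-zero by lemma \ref{lem:flat}, and their sum satisfies \eqref{eq:remainder}.

Otherwise, lemma \ref{lem:approx} provides numbers $t_{k}\in(0,\frac{1}{2}]$ such that
\begin{align}
f_{k}:=\sigma_{k}-T_{t_{k}}\sigma_{k}\in\cS^{m_{k}}\qquad\text{satisfies}\qquad\|f_{k}\|_{m_{k}+1,k}\leq2^{-k}.
\end{align}
Fix $N,l\in\N_{0}$. For each $k>N$, the norm $\|f_{k}\|_{\mu_{N},l}$ is finite. For all but finitely many $k$ we have $k\geq l$ and $m_{k}+1\leq\mu_{N}$, and then this norm is at most $2^{-k}$. Hence $\sum_{k>N}f_{k}\in\cS^{\mu_{N}}$ by \eqref{eq:series}. In particular, $\sigma:=\sum_{k=1}^{\infty}f_{k}$ belongs to $\cS^{\mu_{0}}=\cS^{m}$, and
\begin{align}
\sigma-\sum_{k=1}^{N}\sigma_{k}=\underbrace{\sum_{k>N}f_{k}}_{\in\,\cS^{\mu_{N}}}-\underbrace{\sum_{k=1}^{N}T_{t_{k}}\sigma_{k}}_{\in\,\cS^{-\infty}},
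\end{align}
which is \eqref{eq:remainder}.

In both cases $\sigma\sim\sum_{k}\sigma_{k}$, because $\mu_{N}\to-\infty$. By definition \ref{def:asymptotic}, the difference of two resummations lies in every $\cS^{M}$.
\end{proof}

If the $\sigma_{k}$ do not depend on $h$, neither does $\sigma$, so the parameter-free statement is included. We end the section by comparing the two constructions.

\begin{Remark}[on the kernel cut-off]
\label{rem:cutoff}
Let $H(\psi)$ be the operator that multiplies the kernel of a symbol, i.e.\ its inverse Fourier transform in $\theta$, by $\psi$. In the arXiv version of \cite{ST}, the term $\sigma_{k}$ is replaced by
\begin{align}
\label{eq:original}
e^{-ir\theta_{n}}H(\psi_{c_{k}})\big(e^{ir\theta_{n}}\sigma_{k}\big),\qquad\psi_{c}(X):=\psi(cX),
\end{align}
where $\psi$ is a cut-off function around $0$, the number $r$ is the radius of the smallest ball about $0$ containing $K$, and $c_{k}$ is large. The last step of that argument requires \eqref{eq:original} to differ from $\sigma_{k}$ by a smoothing symbol, which is not so in general. For example, let $K$ be the closed unit ball and $\sigma_{1}=1$. The kernel of $e^{i\theta_{n}}$ is the Dirac measure at $-\tau_{n}$, so \eqref{eq:original} equals the constant $\psi(-c_{1}\tau_{n})$, which is $0$ for large $c_{1}$. The reason is that $\mathrm{id}-H(\psi)$ is smoothing only on symbols whose kernels are smooth where $\psi\neq1$. This can fail after a translation, and for $\rho=0$ even without one. By contrast, $T_{t}\sigma$ is smoothing wherever the singularities of the kernel lie. The proof above thus confirms the theorem in the full generality in which it was stated.
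\end{Remark}

\section{Conclusions and perspectives}
\label{sec:con}
We have seen that the classical summation formula \eqref{eq:classical} remains valid for Paley-Wiener-Schwartz symbols once the subtracted term is taken to be $\chi(t_{k}\theta)\sigma_{k}((1-t_{k})\theta)$. The set $K$ is preserved by the identity $w^{t}w^{1-t}=w$, the Fourier counterpart of $tK+(1-t)K=K$. All estimates take place on the symbol side, so neither oscillatory integrals nor the Paley-Wiener-Schwartz theorem enter. Each term is changed by a smoothing symbol only, so the numbers $t_{k}$ are chosen independently of one another and no recursive correction is needed.

Two features of the construction may be useful for space adiabatic perturbation theory. First, the proof applies to symbols with values in a Banach space, e.g.\ the bounded operators on the Hilbert space of the fast sector, if absolute values are read as norms. Second, if $K=-K$, we may take $\varphi$ real and even. Then $\chi$ is real on $\fg^{*}$, and the resummation is real, respectively self-adjoint, at real momenta whenever all the $\sigma_{k}$ are. A separate question raised in \cite{ST}, namely whether the formal expansion of the product of two Weyl quantisations is asymptotic to a symbol of that product, is not addressed here.

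\end{document}
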